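\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathbf m}
\newcommand{\sL}{\sqrt L}

\title[A short proof of fractional Leibniz rules]{Fractional Leibniz Rules on Spaces of Homogeneous Type: A Short Proof of the Weighted Besov and Triebel--Lizorkin Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of T.~A.~Bui's fractional Leibniz rules for bilinear spectral multipliers on the weighted Besov and Triebel--Lizorkin spaces of a nonnegative self-adjoint operator on a space of homogeneous type. We obtain the full range of exponents, weights and smoothness. The sampling formula on which the original proof rests is replaced by a factorization through the heat semigroup, and the maximal function estimates for the two factors and for their product all follow from one elementary lemma.
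\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

A fractional Leibniz rule bounds a fractional derivative of a product by terms in which only one factor is differentiated. The model is the Kato--Ponce inequality on $\mathbb R^n$,
\[
\|(-\Delta)^{s/2}(fg)\|_{L^p}\lesssim \|(-\Delta)^{s/2}f\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|(-\Delta)^{s/2}g\|_{L^{p_4}};
\]
see \cite{KatoPonce,GO}. Naibo and Thomson \cite{NT} proved such estimates for Coifman--Meyer multipliers in weighted Besov and Triebel--Lizorkin spaces, with a Hardy norm on the undifferentiated factor.

When $-\Delta$ is replaced by another operator $L$, a product of spectrally localized functions need not be spectrally localized. This obstacle has been overcome, in various ranges of the parameters, on Lie groups and manifolds \cite{CRT,Fen,Bruno}, for Grushin and Hermite operators \cite{Bruno,BGG,LN}, and on doubling metric measure spaces \cite{BCF,LZ}. Bui \cite{Bui} obtained the whole range of \cite{NT} on spaces of homogeneous type, under three assumptions on the kernels associated with $L$. His proof rests on a sampling formula of the kind constructed in \cite{KP}, as does the later treatment of the Dunkl Laplacian in \cite{BHM}. We know of no other proof of his theorem.

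In this paper we prove Bui's theorem without any discretization of the underlying space. Apart from the spectral theorem, we quote only the weighted Fefferman--Stein inequality and two classical facts about polynomials.

\subsection{Main results}

Let $(X,d)$ be a metric space with a Borel measure $\mu$. We assume that the volumes $V(x,t)=\mu(B(x,t))$ of open balls are positive and finite, and that for some $n>0$,
\begin{equation}\label{doubling}
V(x,Rt)\le CR^nV(x,t),\qquad x\in X,\ t>0,\ R\ge1.
\end{equation}
In particular $V(x,t)\le C(1+d(x,y)/t)^nV(y,t)$. Let $L$ be a nonnegative self-adjoint operator on $L^2(X)$ with heat kernel $p_t(x,y)$. The assumptions of \cite{Bui} are the following.

\begin{enumerate}
\item[(A1)] For some $C,c>0$, all $t>0$ and all $x,y\in X$,
\[
|p_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).
\]
\item[(A2)] For some $\delta_0\in(0,1]$, whenever $d(x,x')<\sqrt t$,
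\[
|p_t(x,y)-p_t(x',y)|\le\Big(\frac{d(x,x')}{\sqrt t}\Big)^{\delta_0}\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).
\]
\item[(A3)] Given even $\varphi_1,\varphi_2\in\mathscr S(\mathbb R)$, an integer $M\ge0$ and $N>0$, one has, uniformly in $t>0$ and $x,y,z\in X$,
\begin{multline*}
\big|L_x^M\big[\varphi_1(t\sL)(x,y)\,\varphi_2(t\sL)(x,z)\big]\big|\\
\lesssim t^{-2M}\,\frac{(1+d(x,y)/t)^{-N}}{V(y,t)}\,\frac{(1+d(x,z)/t)^{-N}}{V(z,t)}.
\end{multline*}
\end{enumerate}
In (A3) it is understood that the product of kernels, as a function of $x$, lies in the domain of $L^M$. In \cite{Bui} each volume is replaced by its maximum with $V(x,t)$, which gives the same condition because $N$ is arbitrary.

Let $\m\in C^\infty(\mathbb R^2\setminus\{0\})$ be a symbol of order $\gamma\in\mathbb R$, that is,
\begin{equation}\label{symbol}
|\partial_\xi^\alpha\partial_\eta^\beta\m(\xi,\eta)|\le C_{\alpha,\beta}(|\xi|+|\eta|)^{\gamma-\alpha-\beta},\qquad \alpha,\beta\ge0.
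\end{equation}
With $L_1=L\otimes1$ and $L_2=1\otimes L$ on $L^2(X\times X)$, put
\begin{equation}\label{form}
B_{\m,L}(f,g)(x)=\m(\sqrt{L_1},\sqrt{L_2})(f\otimes g)(x,x),\qquad f,g\in\mathcal S_\infty.
\end{equation}
The test class $\mathcal S_\infty$ is recalled in Subsection~\ref{sec-test}. The function restricted to the diagonal in \eqref{form} is continuous, by Lemma~\ref{lem-rep}.

For $w\in A_\infty$ let $\tau_w=\inf\{\tau>1:w\in A_\tau\}$, and set
\[
\tau_{p,q}(w)=n\Big(\frac1{\min(p/\tau_w,q,1)}-1\Big),\qquad
\tau_{p}(w)=n\Big(\frac1{\min(p/\tau_w,1)}-1\Big).
\]
The function spaces below are defined in Section~\ref{sec-spaces}. Our aim is to prove \cite[Theorem~1.1]{Bui}.

\begin{thm}\label{thm-main}
Assume {\rm(A1)--(A3)} and \eqref{symbol}. Let $0<q\le\infty$, $0<p,p_1,\dots,p_4\le\infty$ and $w_1,\dots,w_4\in A_\infty$, with
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\qquad
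w:=w_1^{p/p_1}w_2^{p/p_2}=w_3^{p/p_3}w_4^{p/p_4}.
\]
The following estimates hold for all $f,g\in\mathcal S_\infty$. If $p_1,p_4<\infty$ and $s>\tau_{p,q}(w)$, then
\[
\|B_{\m,L}(f,g)\|_{\dot F^{s,L}_{p,q}(w)}\lesssim
\|f\|_{\dot F^{s+\gamma,L}_{p_1,q}(w_1)}\|g\|_{H^{p_2}_L(w_2)}+\|f\|_{H^{p_3}_L(w_3)}\|g\|_{\dot F^{s+\gamma,L}_{p_4,q}(w_4)}.
\]
If $s>\tau_p(w)$, then
\[
\|B_{\m,L}(f,g)\|_{\dot B^{s,L}_{p,q}(w)}\lesssim
\|f\|_{\dot B^{s+\gamma,L}_{p_1,q}(w_1)}\|g\|_{H^{p_2}_L(w_2)}+\|f\|_{H^{p_3}_L(w_3)}\|g\|_{\dot B^{s+\gamma,L}_{p_4,q}(w_4)}.
\]
When $p_i=\infty$ for $i=2$ or $3$, the norm of $H^{p_i}_L(w_i)$ may be replaced by that of $L^\infty$.
\end{thm}

As usual $L^\infty(w)=L^\infty$. If $p=\infty$ the weights play no role, and we take $w=1$.

\begin{cor}\label{cor-main}
Under the same hypotheses, both estimates hold
\begin{enumerate}[\rm(a)]
\item for the product $fg$, with $\gamma=0$;
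\item for the form $\m(L_1,L_2)(f\otimes g)(x,x)$, with $s+2\gamma$ in place of $s+\gamma$.
\end{enumerate}
\end{cor}

Indeed, the symbols $1$ and $\m(\xi^2,\eta^2)$ have orders $0$ and $2\gamma$. We add two comments.

\begin{enumerate}[(i)]
\item In \cite{Bui} the bilinear form is introduced as in (b), but the proof there evaluates the symbol at $(\sqrt{L_1},\sqrt{L_2})$, as in \eqref{form}. The index $s+\gamma$ belongs to \eqref{form}. For the form in (b), the index $s+2\gamma$ is forced: take $L=-\Delta$, $w_i=1$ and $\m(\xi,\eta)=\xi$, so that $\gamma=1$ and the form is $-g\Delta f$, and dilate $f$ and $g$. Thus both readings are covered.

\item We use (A3) only for $\varphi_1(\xi)=\varphi_2(\xi)=e^{-\xi^2}$, that is, for the product of two heat kernels, and only for one integer $M>s/2$.
\end{enumerate}

Changing one estimate in the proof also gives \cite[Theorem~1.3]{Bui}.

\begin{thm}\label{thm-noA3}
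If $s<\delta_0$, then Theorem~\ref{thm-main} holds without {\rm(A3)}.
\end{thm}

\noindent\textbf{Proof strategy.}
The sampling formula \cite[Lemma~4.1]{Bui} expands a spectrally localized function over the centers of Christ's dyadic cubes. Its construction needs cut-offs with sub-exponential kernels, sampling inequalities and a Neumann series, after which (A3) has to be transferred to the resulting kernels. The proof in \cite{Bui} also uses composition estimates for three kernels, a discrete maximal lemma, the Peetre characterization of the spaces, and kernel bounds for multipliers in two variables. We replace all of this by two observations.

First, the $k$-th dyadic piece of $\m$ has compact support, so it can be divided by $e^{-t(\xi^2+\eta^2)}$ with $t=4^{-k}$. The corresponding piece of $B_{\m,L}(f,g)$ is then
\[
\iint p_t(x,y)\,p_t(x,z)\,U_k(y,z)\,d\mu(y)\,d\mu(z).
\]
The variable $x$ occurs only in the product of two heat kernels, and (A3) applies to that product as it stands.

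Second, if a function is at most $K$ times its own average at some scale, then that average is at most $CK^{1/r-1}$ times its $L^r$ maximal function (Lemma~\ref{lem-key}). This lemma produces the Besov or Triebel--Lizorkin norm of one factor and the Hardy norm of the other. Applied with $K$ equal to a ratio of volumes, it also produces the threshold for $s$.

Several ingredients are borrowed. The splitting of the symbol and its Fourier expansion are due to Coifman and Meyer \cite{CM}, and are used in \cite{NT,Bui}. The use of (A3) to gain decay at high frequencies is from \cite{Bui}. Paraproducts built from the heat semigroup appear, for example, in \cite{BCF,Fen,Bruno}. Lemma~\ref{lem-key} is a form of the absorption argument of Peetre \cite{Peetre} and Str\"omberg--Torchinsky \cite{ST}; versions for operators are in \cite[Section~2]{BBD} and \cite[Section~3]{Bui}.

\medskip

Section~2 fixes notation and proves the averaging lemma. Section~3 defines the spaces and constructs majorants for the two factors. The theorems are proved in Section~4. The appendices justify \eqref{form} and prove the standard kernel bound that we use.

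\section{Preliminaries}

From now on (A1) and (A2) are in force. Constants implied by $\lesssim$ never depend on $f$, $g$, on points of $X$, or on the integer indices $j,k,\ell,\nu$. We write $a_+=\max(a,0)$.

\subsection{Muckenhoupt weights and the Fefferman--Stein inequality}

For $1<\tau<\infty$, the class $A_\tau$ consists of the weights $w$ with
\[
\sup_B\Big(\frac1{\mu(B)}\int_Bw\,d\mu\Big)\Big(\frac1{\mu(B)}\int_Bw^{-1/(\tau-1)}d\mu\Big)^{\tau-1}<\infty,
\]
where $B$ runs over all balls. These classes increase with $\tau$, and $A_\infty$ is their union. By H\"older's inequality each $A_\tau$ is closed under weighted geometric means, so the weight $w$ of Theorem~\ref{thm-main} lies in $A_\infty$. For $r>0$ let
\[
\M_rh(x)=\sup_{B\ni x}\Big(\frac1{\mu(B)}\int_B|h|^rd\mu\Big)^{1/r}.
\]
If $w\in A_\infty$, $0<p\le\infty$ and $r<p/\tau_w$, then $\M_r$ is bounded on $L^p(w)$.

Fix $0<q\le\infty$. To treat the two scales together, we let $Y_p(w)$ stand for one of two spaces of sequences $\{h_k\}_{k\in\mathbb Z}$ of functions: $L^p(w;\ell^q)$ with $p<\infty$ (the Triebel--Lizorkin case), or $\ell^q(L^p(w))$ (the Besov case). Then
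\begin{equation}\label{FS}
\|\{\M_rh_k\}\|_{Y_p(w)}\lesssim\|\{h_k\}\|_{Y_p(w)},
\end{equation}
provided $r<p/\tau_w$ and, in the Triebel--Lizorkin case, also $r<q$. In the Besov case this is the scalar bound above. In the other case it is the weighted Fefferman--Stein inequality; see \cite{AJ} for $\mathbb R^n$, and \cite{GLY} and \cite[Section~2.1]{BBD} for spaces of homogeneous type.

For exponents and weights as in Theorem~\ref{thm-main}, H\"older's inequality gives
\begin{equation}\label{Holder}
\|\{h_kh\}\|_{Y_p(w)}\le\|\{h_k\}\|_{Y_{p_1}(w_1)}\|h\|_{L^{p_2}(w_2)}.
\end{equation}
Finally, $\|\cdot\|_{Y_p(w)}^{\min(1,p,q)}$ is subadditive and invariant under shifts of the index. Hence, for $\varepsilon>0$,
\begin{equation}\label{Young}
\Big\|\Big\{\sum_k2^{-\varepsilon|k-\ell|}|h_k|\Big\}_\ell\Big\|_{Y_p(w)}\lesssim\|\{h_k\}\|_{Y_p(w)}.
\end{equation}

\subsection{Some kernel estimates}

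For $k\in\mathbb Z$ and $N>0$ set
\[
V_k(x)=V(x,2^{-k}),\qquad \rho_k(x,y)=1+2^kd(x,y),\qquad D_{k,N}(x,y)=\frac{\rho_k(x,y)^{-N}}{V_k(y)}.
\]
The triangle inequality gives
\begin{equation}\label{shift}
D_{k,N}(x',y)\le\rho_k(x,x')^ND_{k,N}(x,y).
\end{equation}
For $N>2n$ we have
\begin{equation}\label{elem}
\int_XD_{k,N}(x,y)|h(y)|\,d\mu(y)\lesssim\M_1h(x),\qquad \int_XD_{k,N}(x,y)\,d\mu(y)\lesssim1.
\end{equation}
Indeed, $V_k(y)^{-1}\lesssim\rho_k(x,y)^nV_k(x)^{-1}$, so by \eqref{doubling} the set where $2^j\le\rho_k(x,y)<2^{j+1}$ contributes at most $C2^{j(2n-N)}\M_1h(x)$ to the first integral.

By (A2), the map $x\mapsto p_t(x,\cdot)$ is continuous from $X$ to $L^2(X)$. We may therefore use the version $p_t(x,y)=\langle p_{t/2}(x,\cdot),p_{t/2}(y,\cdot)\rangle$ of the heat kernel, which is jointly continuous and Hermitian. Let
\[
T_k=e^{-4^{-k}L},\qquad T_k(x,y)=p_{4^{-k}}(x,y).
\]
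By (A1), for every $N$,
\begin{equation}\label{heat}
|p_t(x,y)|\lesssim D_{k,N}(x,y)\quad\text{if }\tfrac12\le4^kt\le1,\qquad\quad \|T_k(x,\cdot)\|_2^2\lesssim V_k(x)^{-1}.
\end{equation}

For a function $\varphi$ on $[0,\infty)$ we write $\varphi_k(\xi)=\varphi(2^{-k}\xi)$. The next bound is standard (compare \cite[Theorem~3.1]{KP}); a short proof is in Appendix~B.

\begin{prop}\label{prop-kernel}
Let $N>0$ and let $\kappa\ge N+n/2$ be an integer. If $\varphi$ is supported in $[0,4]$ and $\varphi(\sqrt{\cdot}\,)\in C^\infty([0,\infty))$, then $\varphi_k(\sL)$ has a continuous kernel, and
\[
|\varphi_k(\sL)(x,y)|\le C\|\varphi(\sqrt\cdot\,)\|_{C^\kappa}D_{k,N}(x,y),
\]
with $C$ independent of $\varphi,k,x,y$.
\end{prop}

If $\varphi$ is supported in $[1/4,4]$, the norm on the right is comparable to $\|\varphi\|_{C^\kappa}$.

\subsection{Test functions and an averaging lemma}\label{sec-test}

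Fix $x_0\in X$. A function $f\in\bigcap_aD(L^a)$ belongs to $\mathcal S$ if $(1+d(\cdot,x_0))^bL^af$ is bounded for all integers $a,b\ge0$. We set $\mathcal S_\infty=\bigcap_{a\ge0}L^a(\mathcal S)$; see \cite{KP,BBD}. In particular, functions in $\mathcal S_\infty$ are bounded.

Given $\lambda>2n$, define the averages
\[
\A_kh(x)=\int_XD_{k,\lambda}(x,y)|h(y)|\,d\mu(y).
\]
By \eqref{elem} and \eqref{shift},
\begin{equation}\label{slow}
\A_kh\lesssim\|h\|_\infty,\qquad \A_kh(y)\le\rho_k(x,y)^\lambda\A_kh(x).
\end{equation}

\begin{lem}\label{lem-key}
Let $0<r<1$ and $\lambda>2n/r$, and let $h,h'$ be bounded measurable functions.
\begin{enumerate}[\rm(a)]
\item If $|h|\le\A_kh'$, then $\A_kh\le C(\A_kh')^{1-r}(\M_rh)^r$.
\item If $|h|\le K\A_kh$ for a constant $K$, then $\A_kh\le CK^{1/r-1}\M_rh$.
\end{enumerate}
The constant $C$ is independent of $h,h',k$ and $K$.
\end{lem}

\begin{proof}
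In (a) we have $|h(y)|\le\rho_k(x,y)^\lambda\A_kh'(x)$ by \eqref{slow}. Using this on the factor $|h(y)|^{1-r}$ of $|h(y)|$, we get
\[
\A_kh(x)\le(\A_kh'(x))^{1-r}\int_XD_{k,\lambda r}(x,y)|h(y)|^rd\mu(y),
\]
and \eqref{elem} applies. For (b), take $h'=Kh$ and divide by the finite quantity $(\A_kh(x))^{1-r}$; there is nothing to prove if it is zero.
\end{proof}

\section{Weighted Besov, Triebel--Lizorkin and Hardy spaces associated to $L$}\label{sec-spaces}

Fix a smooth function $\psi$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\psi_k=1$ on $(0,\infty)$.

\begin{defn}[\cite{BBD,Bui}]
Let $s\in\mathbb R$, $0<p,q\le\infty$ and $w\in A_\infty$. The quasi-norms of $\dot F^{s,L}_{p,q}(w)$ (for $p<\infty$) and of $\dot B^{s,L}_{p,q}(w)$ are
\[
\|\{2^{ks}\psi_k(\sL)u\}\|_{Y_p(w)},
\]
with the corresponding choice of $Y_p(w)$. The Hardy quasi-norm is
\[
\|g\|_{H^p_L(w)}=\|g^+\|_{L^p(w)},\qquad g^+=\sup_{t>0}|e^{-tL}g|.
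\]
\end{defn}

We only meet functions $u$ of at most polynomial growth, on which $\psi_k(\sL)$ acts through its kernel. Other choices of $\psi$ give equivalent quasi-norms \cite{BBD}, but we shall not need this. By (A1), $\|g^+\|_\infty\lesssim\|g\|_\infty$. Hence the last assertion of Theorem~\ref{thm-main} follows from the others.

Put $\phi(0)=1$, and on $(0,\infty)$ put
\[
\phi=\sum_{j\le0}\epsilon_j\psi_j,\qquad\text{where }\epsilon_0=\tfrac12\text{ and }\epsilon_j=1\text{ for }j<0.
\]
Then $\phi$ is smooth, equals $1$ on $[0,1/2]$, vanishes on $[2,\infty)$, and
\begin{equation}\label{partition}
\sum_{k\in\mathbb Z}\big[\psi_k(\xi)\phi_k(\eta)+\phi_k(\xi)\psi_k(\eta)\big]=1,\qquad\xi,\eta>0.
\end{equation}

The next proposition contains all that we need about the two factors.

\begin{prop}\label{prop-maj}
Let $0<\theta<1$, $\lambda>2n/\theta$ and $\kappa=\lceil\lambda+n/2\rceil$. For $f,g\in\mathcal S_\infty$ define
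\[
F_k=\A_k(\psi_k(\sL)f),\qquad G_k=\sup_{j\le k}\A_j(T_jg).
\]
These functions are bounded, and for all $k,\nu\in\mathbb Z$ and $x,y\in X$,
\begin{gather}
F_k(y)\le\rho_k(x,y)^\lambda F_k(x),\qquad G_k(y)\le\rho_k(x,y)^\lambda G_k(x),\label{maj1}\\
\begin{aligned}
|e^{i\nu2^{-k}\sL}\psi_k(\sL)f|&\lesssim(1+|\nu|)^\kappa F_k,\\
|e^{i\nu2^{-k}\sL}\phi_k(\sL)g|&\lesssim(1+|\nu|)^\kappa G_k,
\end{aligned}\label{maj2}\\
F_k\lesssim\M_\theta(\psi_k(\sL)f),\qquad G_k\lesssim\M_\theta(g^+).\label{maj3}
\end{gather}
\end{prop}

\begin{proof}
By Proposition~\ref{prop-kernel}, \eqref{heat} and \eqref{elem}, the functions $\psi_k(\sL)f$ and $T_jg$ are bounded uniformly in $k$ and $j$. So boundedness and \eqref{maj1} follow from \eqref{slow}, since $\rho_j\le\rho_k$ for $j\le k$.

Let $\Psi$ be smooth, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Since $\Psi\psi=\psi$, Proposition~\ref{prop-kernel} with $N=\lambda$ and $\varphi(\xi)=e^{i\nu\xi}\Psi(\xi)$ gives the first bound in \eqref{maj2}. For $\nu\ne0$ the function $e^{i\nu\xi}\phi(\xi)$ is not a smooth function of $\xi^2$, so for the second bound we use the uniformly convergent expansion
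\[
e^{i\nu\xi}\phi(\xi)=\phi(\xi)+\sum_{j\le0}\epsilon_j(e^{i\nu\xi}-1)\psi_j(\xi).
\]
With $a(\xi)=e^{\xi^2}\phi(\xi)$ and $b^{(j)}(\xi)=\epsilon_j(e^{i\nu2^j\xi}-1)e^{\xi^2}\psi(\xi)$, it yields
\[
e^{i\nu2^{-k}\sL}\phi_k(\sL)g=a(2^{-k}\sL)T_kg+\sum_{j\le0}b^{(j)}(2^{-k-j}\sL)T_{k+j}g.
\]
Here $a(\sqrt\cdot\,)$ is smooth and $\|b^{(j)}\|_{C^\kappa}\lesssim2^j(1+|\nu|)^\kappa$. By Proposition~\ref{prop-kernel}, the right side is bounded by a constant times
\[
(1+|\nu|)^\kappa\sum_{j\le0}2^j\A_{k+j}(T_{k+j}g)\le2(1+|\nu|)^\kappa G_k.
\]

The first bound in \eqref{maj3} follows from Lemma~\ref{lem-key}(b) and the case $\nu=0$ of \eqref{maj2}. For the second, let $G=\sup_{j\in\mathbb Z}\A_j(T_jg)$, a bounded function. Since $T_j=e^{-\frac344^{-j}L}T_{j+1}$, we have $|T_jg|\lesssim\A_j(T_{j+1}g)$ by \eqref{heat}. Also $\A_j(T_{j+1}g)\le2^\lambda G$, because $D_{j,\lambda}\le2^\lambda D_{j+1,\lambda}$. Lemma~\ref{lem-key}(a) now gives
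\[
\A_j(T_jg)\lesssim G^{1-\theta}\,\big(\M_\theta(g^+)\big)^\theta.
\]
Taking the supremum over $j$, we conclude that $G_k\le G\lesssim\M_\theta(g^+)$.
\end{proof}

\section{Fractional Leibniz Rules}

Let $f,g\in\mathcal S_\infty$. For $k\in\mathbb Z$ define
\begin{align*}
\widetilde\m_k(\xi,\eta)&=e^{4^{-k}(\xi^2+\eta^2)}\,\m(\xi,\eta)\psi_k(\xi)\phi_k(\eta),\\
U_k&=\widetilde\m_k(\sqrt{L_1},\sqrt{L_2})(f\otimes g)\in L^2(X\times X),\\
u_k(x)&=\iint T_k(x,y)T_k(x,z)U_k(y,z)\,d\mu(y)\,d\mu(z).
\end{align*}
Let $u_k'$ be defined in the same way, with $f$ and $g$ interchanged and $\m(\eta,\xi)$ in place of $\m(\xi,\eta)$. The operator $T_k\otimes T_k$ cancels the exponential in $\widetilde\m_k$, so \eqref{partition} leads to the following decomposition. Its convergence is checked in Appendix~A.

\begin{lem}\label{lem-rep}
The function $\m(\sqrt{L_1},\sqrt{L_2})(f\otimes g)$ is well defined in $L^2(X\times X)$ and has a unique continuous representative. Moreover,
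\[
B_{\m,L}(f,g)=\sum_{k\in\mathbb Z}(u_k+u_k'),\qquad\sum_{k\in\mathbb Z}\big(|u_k(x)|+|u_k'(x)|\big)\le C_{f,g}(1+d(x,x_0))^n.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By the assumption on $s$, we can choose $0<r<1$ such that
\[
s>n(1/r-1),\qquad r<p/\tau_w,
\]
and, in the Triebel--Lizorkin case, $r<q$. Next choose $\theta>0$ smaller than $r$, $q$ and all $p_i/\tau_{w_i}$. Fix $\lambda>2n/\theta$ and an integer $M>s/2$. Let $\kappa$, $F_k$ and $G_k$ be as in Proposition~\ref{prop-maj}.

\medskip
\noindent\textbf{Step 1: the size of $U_k$.}
Take $\chi\in C_c^\infty((0,3)\times(-1,3))$ equal to $1$ on $[1/2,2]\times[0,2]$. By \eqref{symbol}, each derivative of
\[
2^{-k\gamma}\,\m(2^k\xi,2^k\eta)\,e^{\xi^2+\eta^2}\chi(\xi,\eta)
\]
is bounded uniformly in $k$. The Fourier coefficients of this function on $[-\pi,\pi]^2$ therefore satisfy $|c_{k,\nu}|\lesssim(1+|\nu|)^{-2\kappa-3}$ for $\nu\in\mathbb Z^2$, and
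\[
U_k=2^{k\gamma}\sum_{\nu\in\mathbb Z^2}c_{k,\nu}\,\big(e^{i\nu_12^{-k}\sL}\psi_k(\sL)f\big)\otimes\big(e^{i\nu_22^{-k}\sL}\phi_k(\sL)g\big).
\]
By \eqref{maj2}, for almost every $(y,z)$,
\begin{equation}\label{step1}
|U_k(y,z)|\lesssim2^{k\gamma}F_k(y)G_k(z).
\end{equation}

\medskip
\noindent\textbf{Step 2: the use of (A3).}
Let $\pi_{y,z}=T_k(\cdot,y)T_k(\cdot,z)$. With $\delta=2M$, we claim that for all $\ell\in\mathbb Z$,
\begin{equation}\label{gain}
|\psi_\ell(\sL)\pi_{y,z}(x)|\lesssim2^{-\delta(\ell-k)_+}\int_XD_{\ell,\lambda}(x,v)D_{k,2\lambda}(v,y)D_{k,2\lambda}(v,z)\,d\mu(v).
\end{equation}
For $\ell\le k$ this follows from Proposition~\ref{prop-kernel} and \eqref{heat}. For $\ell>k$, put $\varphi(\xi)=\xi^{-2M}\psi(\xi)$, so that
\[
\psi_\ell(\sL)\pi_{y,z}=4^{-M\ell}\varphi_\ell(\sL)L^M\pi_{y,z}.
\]
By (A3), $|L^M\pi_{y,z}(v)|\lesssim4^{Mk}D_{k,2\lambda}(v,y)D_{k,2\lambda}(v,z)$, and Proposition~\ref{prop-kernel} again gives \eqref{gain}.

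By \eqref{maj1} and \eqref{elem},
\[
\int_XD_{k,2\lambda}(v,y)F_k(y)\,d\mu(y)\le F_k(v)\int_XD_{k,\lambda}(v,y)\,d\mu(y)\lesssim F_k(v),
\]
and likewise for $G_k$. Since $U_k$ is bounded, Fubini's theorem lets us apply $\psi_\ell(\sL)$ under the integral defining $u_k$. With $H_k=F_kG_k$, the bounds \eqref{step1} and \eqref{gain} then give
\begin{equation}\label{step2}
|\psi_\ell(\sL)u_k|\lesssim2^{k\gamma}\,2^{-\delta(\ell-k)_+}\A_\ell H_k.
\end{equation}

\medskip
\noindent\textbf{Step 3: the averaging lemma.}
Fix $x\in X$ and let $B=B(x,2^{-\max(k,\ell)})$. For $y\in B$ we have $\rho_\ell(x,y)\le2$ and, by \eqref{maj1} and \eqref{doubling},
\[
H_k(x)\le4^\lambda H_k(y),\qquad V_\ell(y)\le V(x,2^{1-\ell})\lesssim2^{n(k-\ell)_+}\mu(B).
\]
Averaging over $y\in B$ gives $H_k(x)\lesssim2^{n(k-\ell)_+}\A_\ell H_k(x)$. Hence, by Lemma~\ref{lem-key}(b),
\[
\A_\ell H_k\lesssim2^{n(1/r-1)(k-\ell)_+}\M_rH_k.
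\]
Let $\varepsilon=\min\{\delta-s,\ s-n(1/r-1)\}>0$. Together with \eqref{step2}, this yields the pointwise estimate
\begin{equation}\label{step3}
2^{\ell s}|\psi_\ell(\sL)u_k|\lesssim2^{-\varepsilon|k-\ell|}\,\M_r\big(2^{k(s+\gamma)}F_kG_k\big).
\end{equation}

\medskip
\noindent\textbf{Step 4: summation.}
By Lemma~\ref{lem-rep} and dominated convergence, $\psi_\ell(\sL)$ may be applied term by term to $u=\sum_ku_k$. In the three lines below we use first \eqref{step3}, \eqref{Young} and \eqref{FS}, then \eqref{maj3} and \eqref{Holder}, and finally the maximal inequalities for $\M_\theta$:
\begin{align*}
\|\{2^{\ell s}\psi_\ell(\sL)u\}\|_{Y_p(w)}
&\lesssim\|\{2^{k(s+\gamma)}F_kG_k\}\|_{Y_p(w)}\\
&\lesssim\|\{\M_\theta(2^{k(s+\gamma)}\psi_k(\sL)f)\}\|_{Y_{p_1}(w_1)}\|\M_\theta(g^+)\|_{L^{p_2}(w_2)}\\
&\lesssim\|\{2^{k(s+\gamma)}\psi_k(\sL)f\}\|_{Y_{p_1}(w_1)}\|g\|_{H^{p_2}_L(w_2)}.
\end{align*}
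In both scales, this is the first term on the right side of the desired estimate. The same argument for $\sum_ku_k'$, with $(p_4,w_4)$ and $(p_3,w_3)$ in place of $(p_1,w_1)$ and $(p_2,w_2)$, gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-noA3}]
Condition (A3) served only to prove \eqref{gain} for $\ell>k$, with some $\delta>s$. We prove it with $\delta=\delta_0$ by freezing one factor, as in \cite{Bui}. Let $\ell>k$, $a=T_k(\cdot,y)$ and $b=T_k(\cdot,z)$. Then
\[
\psi_\ell(\sL)(ab)(x)=\int_X\psi_\ell(\sL)(x,v)\,[a(v)-a(x)]\,b(v)\,d\mu(v)+a(x)\,\psi_\ell(\sL)b(x).
\]
For all $v\in X$ we have
\begin{align*}
|a(x)|&\lesssim\rho_\ell(x,v)^{2\lambda}D_{k,2\lambda}(v,y),\\
|a(v)-a(x)|&\lesssim(2^kd(x,v))^{\delta_0}\rho_\ell(x,v)^{2\lambda}D_{k,2\lambda}(v,y).
\end{align*}
The first bound follows from \eqref{heat} and \eqref{shift}. The second follows from (A2) if $d(x,v)<2^{-k}$, and from the first bound and \eqref{heat} otherwise. Since $(2^kd(x,v))^{\delta_0}\le2^{-\delta_0(\ell-k)}\rho_\ell(x,v)$, Proposition~\ref{prop-kernel} with $N=3\lambda+1$ bounds the integral by the right side of \eqref{gain}.

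For the remaining term, write
\[
\psi_\ell(\sL)b=\varphi_\ell(\sL)\big[p_{4^{-k}/2}(\cdot,z)\big],\qquad\varphi(\xi)=\psi(\xi)\exp(-4^{\ell-k}\xi^2/2).
\]
Each derivative of $\varphi$ is $O(2^{-(\ell-k)})$. Proposition~\ref{prop-kernel} with $N=3\lambda$, together with \eqref{heat} and the bound on $a(x)$, shows that this term is also bounded by the right side of \eqref{gain}.
\end{proof}

\section{Appendices}

\subsection{Appendix A}

In this subsection the constants $C$ may depend on $f$ and $g$.

\begin{proof}[Proof of Lemma~\ref{lem-rep}]
For every integer $a\ge1$, the function $f$ lies in both the domain and the range of $L^a$. Hence $\|\psi_k(\sL)f\|_2\le C_a4^{-a|k|}$. By \eqref{symbol}, $\|U_k\|_2\lesssim2^{k\gamma}\|\psi_k(\sL)f\|_2\|g\|_2$, and so
\[
\|U_k\|_2\le C2^{-(n+1)|k|}.
\]
The function $W_k=(T_k\otimes T_k)U_k$ is the image of $f\otimes g$ under the multiplier with symbol $\m(\xi,\eta)\psi_k(\xi)\phi_k(\eta)$, and $\|W_k\|_2\le\|U_k\|_2$. It is represented by
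\[
W_k(x_1,x_2)=\iint T_k(x_1,y)T_k(x_2,z)U_k(y,z)\,d\mu(y)\,d\mu(z),
\]
which is continuous because $x\mapsto T_k(x,\cdot)$ is continuous into $L^2(X)$. On the diagonal it equals $u_k$. By \eqref{heat} and \eqref{doubling}, $\|T_k(x,\cdot)\|_2^2\le C2^{n|k|}(1+d(x,x_0))^n$. The Cauchy--Schwarz inequality now gives
\[
|W_k(x_1,x_2)|\le C2^{-|k|}(1+d(x_1,x_0))^{n/2}(1+d(x_2,x_0))^{n/2}.
\]
The same statements hold for the function $W_k'$ given by the symbol $\m(\xi,\eta)\phi_k(\xi)\psi_k(\eta)$, which equals $u'_k$ on the diagonal. Thus $\sum_k(W_k+W_k')$ converges absolutely in $L^2(X\times X)$ and uniformly on bounded sets.

Since $f$ and $g$ are orthogonal to $\ker L$, the joint spectral measure of $f\otimes g$ is carried by $(0,\infty)^2$, where \eqref{partition} holds. By the spectral theorem, $f\otimes g$ lies in the domain of $\m(\sqrt{L_1},\sqrt{L_2})$, and its image is the sum of this series. The continuous representative is unique because balls have positive measure.
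\end{proof}

\subsection{Appendix B}

We use two classical facts; see \cite[Chapters~4 and~7]{DL}. Let $J\ge1$ be an integer.
\begin{itemize}
\item (Jackson) For $\Phi\in C^\kappa([0,1])$ there is a polynomial $P$ of degree at most $J$ with $\sup_{[0,1]}|\Phi-P|\le C_\kappa J^{-\kappa}\|\Phi\|_{C^\kappa}$.
\item (Bernstein) A polynomial $P(u)=\sum_{j=0}^Ja_ju^j$ satisfies $|P|\le6^J\sup_{[0,1]}|P|$ on the closed unit disc. By Cauchy's estimates, it follows that $\sum_j|a_j|\le12^J\sup_{[0,1]}|P|$.
\end{itemize}
Deriving kernel decay from polynomial approximation is a known device; see for instance \cite{Rem}. Here we use polynomials in the heat semigroup.

\begin{proof}[Proof of Proposition~\ref{prop-kernel}]
Assume $\|\varphi(\sqrt\cdot\,)\|_{C^\kappa}=1$ and put $\Phi(u)=u^{-2}\varphi(\sqrt{\log(1/u)})$, with $\Phi(0)=0$. This function vanishes on $[0,e^{-16}]$, so $\|\Phi\|_{C^\kappa([0,1])}\lesssim1$. Moreover $\varphi_k(\sL)=T_k\Phi(T_k)T_k$.

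Write $\rho=\rho_k(x,y)$. For a continuous function $\Theta$ on $[0,1]$, the operator $T_k\Theta(T_k)T_k$ has the continuous kernel
\[
K_\Theta(x,y)=\langle\Theta(T_k)T_k(\cdot,y),T_k(\cdot,x)\rangle.
\]
By \eqref{heat} and \eqref{doubling}, $|K_\Theta(x,y)|\lesssim\|\Theta\|_\infty\,\rho^{n/2}/V_k(y)$. For $\Theta(u)=u^j$, this kernel is the heat kernel at time $(j+2)4^{-k}$. Let $P$ be Jackson's polynomial for $\Phi$, so that $\sup_{[0,1]}|P|\lesssim1$. We apply the first bound to $\Phi-P$ and (A1) to each monomial of $P$, and obtain
\[
V_k(y)|K_\Phi(x,y)|\lesssim\rho^{n/2}J^{-\kappa}+12^J\exp\Big(-\frac{(\rho-1)^2}{c(J+2)}\Big).
\]
Take $J=\lceil\sigma\rho\rceil$, where $\sigma>0$ is fixed so small that $\sigma\log12-1/(c\sigma)\le-1$. The right side is then at most $C(\rho^{n/2-\kappa}+e^{-\rho})\lesssim\rho^{-N}$.
\end{proof}

\end{document}
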